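# The exact rate–distortion function of the probability simplex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest worst-case Kullback–Leibler loss with which a distribution on a large alphabet can be stored in $b$ bits per entry. For every $b>0$ it equals
$$\log\frac{1}{1-2^{-b}}-2^{-b}.$$
The result is non-asymptotic. For every alphabet size $K$ and every radius, we find the KL covering number of the simplex up to a factor polynomial in $K$. Earlier bounds differed by a factor exponential in $K$. The same formula gives the reverse-KL covering radius and the optimal costs of degrading and of upgrading a channel. We also obtain closed forms for all Rényi divergences of order greater than one, and we show that the KL limit can be approached in linear time.

## 1. Introduction

Let $\Delta$ be the set of probability vectors on $K\ge2$ letters, and let $D(x\|z)=\sum_i x_i\log(x_i/z_i)$. Logarithms are natural. Adler, Tang and Polyanskiy [1] ask how well $M$ points can represent $\Delta$. The worst-case loss and its reversed version are
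$$\mathrm{Cov}(K,M)=\inf_{\mathcal Z}\sup_{x\in\Delta}\min_{z\in\mathcal Z}D(x\|z),\qquad \mathrm{Cov}^{\mathrm r}(K,M)=\inf_{\mathcal Z}\sup_{x\in\Delta}\min_{z\in\mathcal Z}D(z\|x),$$
where $\mathcal Z\subset\Delta$ has at most $M$ points.

The corresponding average-case problems arise in information distillation and in the construction of polar codes. Let $A$ take $K$ values and let $B$ take any finite number of values. The *degrading cost* and the *upgrading cost* are
$$\mathrm{DC}(K,M)=\sup_{P_{AB}}\inf_{f}\big[I(A;B)-I(A;f(B))\big],$$
$$\mathrm{UC}(K,M)=\sup_{P_{AB}}\inf_{B'}\big[I(A;B')-I(A;B)\big].$$
Here $f(B)$ and $B'$ take at most $M$ values, and $A-B'-B$ is a Markov chain.

### Previous results

**Covering.** With $N\gtrsim\log K$ levels per entry, the compander of [1] has worst-case loss $O(N^{-2}\log^2K)$. For general quantizers, Tang [2] gave a lower bound of order $M^{-2/(K-1)}$ and an upper bound of order $(\log K)M^{-2/(K-1)}$. Compton, Lugosi, Mourtada, Qian and Zhivotovskiy [3, §6.2] sharpened the upper bound for radii below an absolute constant. They combine Hellinger covers with ratio covers of size $2^{O(K)}$.

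**Degrading.** Tal [4] proved a lower bound of order $M^{-2/(K-1)}$. Upper bounds $\nu(K)M^{-2/(K-1)}$ were obtained with $\nu(K)=O(K^2)$ by Kartowsky and Tal [5], with $\nu(K)=1268(K-1)$ by Bhatt, Nazer, Ordentlich and Polyanskiy [6], and with $\nu(K)=800\log K$ in [1, 2].

**Upgrading.** Ordentlich and Tal [7] proved $\mathrm{UC}\le128(K-1)\lfloor M^{1/(K-1)}\rfloor^{-2}$. The power of $M$ is optimal by [5].

A factor $2^{O(K)}$ in $M$ amounts to a constant number of bits per entry. These results therefore do not determine the loss at any given rate.

### New results

For real $N>1$ define
$$\phi(N)=\log\frac{N}{N-1}-\frac1N=\sum_{j\ge2}\frac1{jN^j}.$$

**Theorem 1.** *Let $\mathcal L$ be any of $\mathrm{Cov},\mathrm{Cov}^{\mathrm r},\mathrm{DC},\mathrm{UC}$. For all $K\ge2$ and $N>1$, the least $M$ with $\mathcal L(K,M)\le\phi(N)$ satisfies*
$$\frac{N^{K-1}}{\sqrt{eK}}\ \le\ M\ \le\ CK^{20}N^{K-1},$$
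*where $C$ is an absolute constant.*

**Corollary 2.** *For each of the four quantities, as $K\to\infty$ and uniformly over all $M\ge K$,*
$$\mathcal L(K,M)=(1+o(1))\,\phi\big(M^{1/(K-1)}\big).$$
*In particular, $\mathcal L(K,\lfloor2^{bK}\rfloor)\to\phi(2^b)$ for every $b>0$.*

The optimal losses at 1, 2 and 8 bits per entry are thus about $0.193$, $0.0377$ and $7.65\cdot10^{-6}$ nats. At high rate, the coefficients $800\log K$ and $128(K-1)$ above are both replaced by the sharp value $\frac12+o(1)$.

The final remark of [1] notes that covering lower bounds do not imply lower bounds on $\mathrm{DC}$, since the codebook in $\mathrm{DC}$ may depend on the prior. Theorem 1 shows that, for the least favorable prior, this freedom saves only $O(\log K)$ bits in total.

For $1<\alpha<\infty$, let $D_\alpha(x\|z)=\frac1{\alpha-1}\log\sum_i x_i^\alpha z_i^{1-\alpha}$ and
$$\phi_\alpha(N)=\log\frac N{N-1}-\frac1{\alpha-1}\log\Big(1+\frac{\alpha-1}N\Big).$$
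The limiting cases are $D_1=D$, $\phi_1=\phi$, $D_\infty(x\|z)=\log\max_i(x_i/z_i)$ and $\phi_\infty(N)=\log\frac N{N-1}$.

**Theorem 3.** *Let $1<\alpha\le\infty$, $K\ge2$ and $N>1$. The smallest $\mathcal Z\subset\Delta$ with $\min_{z\in\mathcal Z}D_\alpha(x\|z)\le\phi_\alpha(N)$ for all $x\in\Delta$ satisfies*
$$\frac{N^{K-1}}{eK}\le|\mathcal Z|\le C_\alpha K^{20}N^{K-1}.$$

For example, the optimal $\chi^2$ loss at $b$ bits per entry tends to $1/(4^b-1)$.

**Theorem 4.** *Fix $b,\eta>0$. For all large $K$ there is a deterministic scheme that stores every $x\in\Delta$ in at most $bK$ bits, with KL loss at most $\phi(2^b)+\eta$. Encoding and decoding take $O_{b,\eta}(K)$ arithmetic operations and use one table that does not depend on $K$.*

The exponent 20 is not optimized, and the table in Theorem 4 may be large. Section 7 also gives an elementary by-product: Conjecture 1 of [6] is false.

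### Method and credit

Put $d(s,u)=s\log(s/u)-s+u$. The kernel $e^{-d(s,u)}$ integrates to exactly one in each variable. In $s$ the relevant measure is discrete and comes from the Poisson law. In $u$ it is continuous and comes from the Landau law. The Laplace transforms of the two measures both lead to $\phi$, which is why the upper and lower bounds meet. A hybrid argument then converts these identities into worst-case covers, losing only a polynomial factor.

The Poisson–Landau duality, and the stable-law duality that we use for Theorem 3, are described by Letac [8]. The sums $S_n$ in Section 4 are Shtarkov's [9], and their generating function is standard in universal compression [10]. Choosing centers at random and then adding the points left over goes back to Rogers [12].

## 2. Preliminaries

For $x\in\mathbb R_+^K$ write $|x|=\sum_ix_i$, and write $\bar x=x/|x|$ if $x\ne0$. We take $0^0=1$. Put $\beta=\alpha-1$, and put $c=\alpha/\beta$ when $1<\alpha<\infty$.

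Let $1\le\alpha<\infty$, and let $N_\alpha(\varepsilon)$ be the inverse function of $\phi_\alpha$. As a function of $t=1/N$, $\phi_\alpha$ vanishes at $0$ and has the increasing derivative
$$\frac1{1-t}-\frac1{1+\beta t}=\frac{\alpha t}{(1-t)(1+\beta t)}.$$
Consequently
$$\varepsilon N_\alpha(\varepsilon)\text{ is nondecreasing},\qquad \phi_\alpha(N)\ge\frac1{2N^2},\qquad \phi_\alpha(N)\le\frac{\alpha}{N^2}\ \text{ if }N\ge2. \tag{1}$$
The series for $\phi$ shows that $\varepsilon N_1(\varepsilon)^2$ is also nondecreasing.

We use three classical facts.

**(F1)** Lagrange inversion [13, §5.4] gives
$$\sum_{n\ge0}\frac{n^n}{n!}(ye^{-y})^n=\frac1{1-y},\qquad \sum_{n\ge0}\binom{cn}{n}\Big(\frac y{(1+y)^c}\Big)^n=\frac{1+y}{1-(c-1)y},$$
for $0\le y<1$ and $0\le y<1/(c-1)$ respectively.

**(F2)** There is a random variable $U_1>0$ with $\mathbb EU_1^s=(s/e)^s$ for all real $s\ge0$. The law of $-\log U_1$ is the Landau law [8, §4].

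**(F3)** For $1<\alpha<\infty$ there is a random variable $V>0$ with $\mathbb Ee^{-yV}=\exp(-y^{1/\alpha})$ for $y\ge0$ [14, §XIII.6]. Integrating against $y^{p-1}dy$ gives $\mathbb EV^{-p}=\Gamma(1+\alpha p)/\Gamma(1+p)$ for $p>0$.

Put $a_n=(n/e)^n/n!$. For $1<\alpha<\infty$ define
$$U_\alpha=\beta\alpha^{-c}V^{-1/\beta},\qquad g(s,u)=\exp(-s^\alpha u^{-\beta}/\beta),\qquad g(s,0)=\mathbf 1\{s=0\}.$$

**Lemma 5.** *For $\varepsilon>0$ and $1\le\alpha<\infty$,*
$$\sum_{n\ge0}a_ne^{-\varepsilon n}=N_1(\varepsilon),\qquad \mathbb E\exp(e^{-\varepsilon}U_\alpha)=N_\alpha(\varepsilon). \tag{2}$$
*For $1<\alpha<\infty$ and $s\ge0$,*
$$\mathbb E\,g(s,U_\alpha)=e^{-cs}. \tag{3}$$

*Proof.* Let $t=1/N_\alpha(\varepsilon)$. If $\alpha=1$, take $y=1-t$ in the first identity of (F1). Then $ye^{-y}=e^{-1-\varepsilon}$. Since $\mathbb EU_1^n/n!=a_n$, both parts of (2) follow.

If $\alpha>1$, then (F3) gives $\mathbb EU_\alpha^n/n!=(\beta\alpha^{-c})^n\binom{cn}n$. Take $y=\beta(1-t)/(1+\beta t)$ in the second identity of (F1). Then
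$$1+y=\frac\alpha{1+\beta t},\qquad \frac y{(1+y)^c}=\beta\alpha^{-c}e^{-\varepsilon},\qquad \frac{1+y}{1-(c-1)y}=\frac1t,$$
which proves (2). Finally, $U_\alpha^{-\beta}/\beta=c^\alpha V$, which proves (3). ∎

## 3. Channels and covers

**Lemma 6.** *For every finitely supported random vector $X\in\Delta$,*
$$\inf_{|\mathcal Z|\le M}\mathbb E\min_{z\in\mathcal Z}D(X\|z)\le\mathrm{DC}(K,M)\le\mathrm{Cov}(K,M),$$
$$\inf_{|\mathcal Z|\le M}\mathbb E\min_{z\in\mathcal Z}D(z\|X)\le\mathrm{UC}(K,M)\le\mathrm{Cov}^{\mathrm r}(K,M).$$

*Proof.* Every such $X$ is a posterior $P_{A|B}$: take $B=X$ and draw $A$ from $X$.

The first line is in [1]. The loss of $f$ equals $\mathbb ED(X\|Z)$ with $Z=\mathbb E[X\mid f(B)]$, and this $Z$ minimizes the expected divergence among all functions of $f(B)$.

For a Markov chain $A-B'-B$ we have
$$I(A;B')-I(A;B)=I(A;B'\mid B)=\mathbb ED(P_{A|B'}\|X).$$
This gives the lower bound on $\mathrm{UC}$.

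Now suppose that $\min_{z\in\mathcal Z}D(z\|p)\le\varepsilon<\infty$ for all $p\in\Delta$. Then $\mathcal Z$ contains the vertices of $\Delta$. Let $H$ denote entropy. For $x\in\Delta$, linear programming duality gives
$$\max\Big\{\sum_zw_zH(z):w\ge0,\ \sum_zw_zz=x\Big\}=\min\big\{\langle\theta,x\rangle:\langle\theta,z\rangle\ge H(z)\ \ \forall z\in\mathcal Z\big\}.$$
For a feasible $\theta$, put $\Sigma=\sum_ie^{-\theta_i}$ and $p_i=e^{-\theta_i}/\Sigma$. Some $z\in\mathcal Z$ satisfies
$$\varepsilon\ge D(z\|p)=\langle\theta,z\rangle-H(z)+\log\Sigma\ge\log\Sigma.$$
Since $D(x\|p)\ge0$, it follows that $\langle\theta,x\rangle\ge H(x)-\varepsilon$.

Hence there is a distribution $w(x)$ on $\mathcal Z$ with mean $x$ and average entropy at least $H(x)-\varepsilon$. Given $B$, draw $B'\in\mathcal Z$ from $w(P_{A|B})$, and then draw $A$ from the probability vector $B'$. This preserves $P_{AB}$, makes $A-B'-B$ a Markov chain, and gives $H(A\mid B)-H(A\mid B')\le\varepsilon$. ∎

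## 4. Lower bounds

### The lower bound in Theorem 1

Let $S_0=1$, and for $n\ge1$ let
$$S_n=\sum_{n_1+\dots+n_K=n}\binom n{n_1,\dots,n_K}\prod_i\Big(\frac{n_i}n\Big)^{n_i}.$$
We construct two priors under which every center performs equally well.

For the first, let $X=(n_i/n)_i$ with probability proportional to the corresponding term of $S_n$. By the multinomial theorem,
$$\mathbb Ee^{-nD(X\|z)}=1/S_n\qquad\text{for every }z\in\Delta. \tag{4}$$

For the second, let $W\in\mathbb R_+^K$ have independent coordinates distributed as $U_1$. Expanding $|W|^n$ and using (F2) gives $\mathbb E|W|^n=(n/e)^nS_n$. Let $X'$ have the law of $\bar W$ after reweighting by $|W|^n/\mathbb E|W|^n$. By (F2),
$$\mathbb Ee^{-nD(z\|X')}=\frac{\prod_iz_i^{-nz_i}\,\mathbb EU_1^{nz_i}}{(n/e)^nS_n}=1/S_n\qquad\text{for every }z\in\Delta. \tag{5}$$
Identity (5) writes the normalized maximum likelihood distribution as a Bayes mixture with a positive prior, a representation studied in [11]. It is closely related to Letac's dual of the multinomial family [8].

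If $|\mathcal Z|\le M$, then Jensen's inequality and (4) give
$$\exp\Big(-n\,\mathbb E\min_{z\in\mathcal Z}D(X\|z)\Big)\le\sum_{z\in\mathcal Z}\mathbb Ee^{-nD(X\|z)}\le\frac M{S_n}.$$
The same argument applies to (5). The vector $X'$ is not finitely supported, but it lies in the interior of $\Delta$. The function $e^{-nD(z\|x)}$ is bounded, and it is uniformly continuous when $x$ ranges over a compact subset of the interior. So finitely supported approximations of $X'$ satisfy (5) with arbitrarily small error, uniformly in $z$.

By Lemma 6, in all four cases $\mathcal L(K,M)\le\varepsilon$ implies $S_n\le Me^{n\varepsilon}$ for every $n\ge0$. Also,
$$a_nS_n=\sum_{n_1+\dots+n_K=n}\ \prod_ia_{n_i}.$$
Therefore (2) gives, for every $\delta>0$,
$$N_1(\varepsilon+\delta)^K=\sum_na_nS_ne^{-(\varepsilon+\delta)n}\le M\,N_1(\delta).$$
Take $\varepsilon=\phi(N)$ and $\delta=\varepsilon/K$. Since $\varepsilon N_1(\varepsilon)^2$ is nondecreasing, $N_1(\varepsilon+\delta)^K\ge N^K/\sqrt e$ and $N_1(\delta)\le\sqrt K\,N$. Thus $M\ge N^{K-1}/\sqrt{eK}$. ∎

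### The lower bound in Theorem 3

Let $1<\alpha<\infty$. Let $\kappa$ be the image under $w\mapsto(\beta w)^{1/\alpha}$ of the measure on $[0,\infty)$ that has a unit atom at $0$ and density
$$\sum_{n\ge1}\frac{w^{n/\beta-1}}{n!\,\Gamma(n/\beta)}$$
on $(0,\infty)$. Termwise integration gives $\int g(s,u)\,\kappa(ds)=e^u$ for all $u\ge0$.

Fix $z\in\Delta$ and $\delta>0$. For $x\ne0$,
$$\prod_ig(x_i,e^{-\delta}U_\alpha z_i)=g\big(|x|\,e^{(D_\alpha(\bar x\|z)+\delta)/c},\,U_\alpha\big).$$
Integrate over $U_\alpha$ and over $\kappa^{\otimes K}(dx)$, using (2) on the left and (3) on the right. This gives
$$N_\alpha(\delta)=\int\exp\big(-c|x|\,e^{(D_\alpha(\bar x\|z)+\delta)/c}\big)\,\kappa^{\otimes K}(dx), \tag{6}$$
where the integrand is $1$ at $x=0$. With a single coordinate, the same calculation gives $N_\alpha(\delta)=\int\exp(-cse^{\delta/c})\,\kappa(ds)$.

Sum (6) over a cover of radius $\varepsilon$ and size $M$. For each $x$, at least one integrand is at least $\exp(-c|x|e^{(\varepsilon+\delta)/c})$. Hence
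$$M\,N_\alpha(\delta)\ge N_\alpha(\varepsilon+\delta)^K.$$
Taking $\varepsilon=\phi_\alpha(N)$ and $\delta=\varepsilon/K$, and using (1), we get $M\ge N^{K-1}/(eK)$.

A $D_\infty$-cover is a $D_\alpha$-cover for every $\alpha$, so the case $\alpha=\infty$ follows by letting $\alpha\to\infty$. ∎

## 5. Upper bounds

We treat two cases together.

* **Forward case** ($1\le\alpha<\infty$). Put $\mathsf D(x,z)=D_\alpha(x\|z)$ and $\mu=1-e^{-\varepsilon}$. Put $\rho=d$ if $\alpha=1$, and otherwise
$$\rho(s,u)=s\,\frac{(s/u)^\beta-1}\beta-s+u.$$
On the boundary, $\rho(0,u)=u$, and $\rho(s,0)=\infty$ for $s>0$.
* **Reverse case** ($\alpha=1$). Put $\mathsf D(x,z)=D(z\|x)$, $\mu=\varepsilon$ and $\rho(s,u)=d(u,s)$.

In both cases $\rho$ is homogeneous of degree one and $\rho(s,s)=0$. For vectors, put $\rho(x,z)=\sum_i\rho(x_i,z_i)$.

**Proposition 7.** *In each case, and for every $\varepsilon>0$, there is a set $\mathcal Z\subset\Delta$ of at most $C_\alpha K^{20}N_\alpha(\varepsilon)^{K-1}$ points such that $\min_{z\in\mathcal Z}\mathsf D(x,z)\le\varepsilon$ for all $x\in\Delta$.*

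With Lemma 6, this gives the upper bounds in Theorem 1, and in Theorem 3 for finite $\alpha$.

If $\varepsilon\ge\log K$, the uniform distribution is a cover in the forward case, and the $K$ vertices are a cover in the reverse case. So assume $\varepsilon<\log K$, and write $N=N_\alpha(\varepsilon)$. By (1),
$$\frac1{4N^2}\le\mu\le\varepsilon<\log K.$$

### Properties of $\rho$

**Lemma 8.**

(a) *We have $\rho(s,u)\ge(\sqrt s-\sqrt u)^2$. Hence $\rho(x,z)\ge(\sqrt{|x|}-\sqrt{|z|})^2$.*

(b) *If $v$ lies between $s$ and $u$, then $\rho(s,u)\ge\rho(s,v)+\rho(v,u)$.*

(c) *There is a measure $m$ on $[0,\infty)$ such that*
$$\int e^{-\rho(s,u)}\,m(du)=1\ \text{ for all }s\ge0,\qquad \int e^{-\mu u}\,m(du)=N.$$

(d) *We have $\rho(s,u)-\mu u\ge-K\mu s$.*

(e) *If $s'\ge s$ in the forward case, or $s'\le s$ in the reverse case, then*
$$\sqrt{\rho(s,u)}\le\sqrt{\rho(s',u)}+2\alpha\,|\sqrt s-\sqrt{s'}|.$$

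(f) *If $x,z\ne0$ and $\rho(x,z)\le(1+\frac1{2K^2})\mu|z|$, then $\mathsf D(\bar x,\bar z)\le(1+\frac1K)\varepsilon$.*

*Proof.* Zero arguments follow directly from the conventions or by continuity. In the forward case $\rho\ge d$.

(a) The inequality $\log w\le w-1$ with $w=\sqrt{u/s}$ gives $d(s,u)\ge(\sqrt s-\sqrt u)^2$. The vector statement follows from the Euclidean triangle inequality.

(b) In the forward case, $\rho(s,u)-\rho(s,v)-\rho(v,u)$ equals $(s-v)\log(v/u)$ if $\alpha=1$, and $(s^\alpha-v^\alpha)(u^{-\beta}-v^{-\beta})/\beta$ otherwise. Both are nonnegative. The reverse case follows by exchanging $s$ and $u$.

(c) In the forward case take $m(du)=e^u\,\mathbb P(U_\alpha\in du)$. The first identity is (F2) or (3). In the reverse case let $m$ put mass $a_n$ at each integer $n\ge0$. Then $e^{-\rho(s,u)}m(du)$ is the Poisson law with mean $s$. In both cases the second identity is (2).

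(d) In the forward case,
$$\rho(s,u)-\mu u\ge d(s,u)-\mu u=d(s,e^{-\varepsilon}u)-\varepsilon s,$$
and $\varepsilon\le e^\varepsilon\mu\le K\mu$. In the reverse case,
$$\rho(s,u)-\mu u=d(u,e^\varepsilon s)-(e^\varepsilon-1)s,$$
and $e^\varepsilon-1\le\varepsilon e^\varepsilon\le K\mu$.

(e) The derivative of $\sqrt\rho$ with respect to $\sqrt s$ is $\sqrt s\,\partial_s\rho/\sqrt\rho$.

In the forward case, $\rho$ increases in $s$ for $s\ge u$. For $s<u$, put $w=\log(u/s)$. Then $|\partial_s\rho|\le\alpha w$ and $\rho\ge s(e^w-1-w)\ge sw^2/2$. So the derivative is at least $-\sqrt2\,\alpha$ throughout.

In the reverse case, $\rho$ decreases in $s$ for $s\le u$. For $s>u$ we have $\partial_s\rho=(s-u)/s$ and $\rho\ge(s-u)^2/(2s)$. So the derivative is at most $\sqrt2$ throughout.

(f) Write $\mathsf D=\mathsf D(\bar x,\bar z)$, which is finite because $\rho(x,z)$ is. In the reverse case, $\rho(x,z)=|z|\mathsf D+d(|z|,|x|)\ge|z|\mathsf D$, and the claim follows. In the forward case,
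$$\rho(x,z)=\rho(|x|,e^{-\mathsf D}|z|)+(1-e^{-\mathsf D})|z|\ge(1-e^{-\mathsf D})|z|.$$
Therefore
$$e^{-\mathsf D}\ge e^{-\varepsilon}\Big(1-\frac{e^\varepsilon-1}{2K^2}\Big)\ge e^{-\varepsilon}\Big(1-\frac\varepsilon{2K}\Big)\ge e^{-\varepsilon-\varepsilon/K}.\qquad∎$$

### Proof of Proposition 7

Say that $z\in\mathbb R_+^K$ *serves* $x$ if $\rho(x,z)\le\mu|z|$. We first serve all points of a fine grid in a $K$-dimensional region, and then pass to one slice of that region.

Set
$$\sigma=\frac{\sqrt\mu}{12\alpha K^4},\qquad \Lambda=\log(100\alpha K^5),$$
$$G=\{(j\sigma)^2:j\in\mathbb Z,\ 0\le j\sigma\le4\},\qquad \mathcal G=\{x\in G^K:1\le|x|\le16\}.$$
Since $\mu^{-1/2}\le2N$,
$$|G|+1\le100\alpha K^4N=e^\Lambda N/K. \tag{7}$$

**Step 1: one coordinate.** Put $y(a,z)=\rho(a,z)-\mu z$. For $\lambda>0$, let $h=\Lambda/(\lambda\mu)$. Let $q_\lambda$ be the image of $e^{-\mu u}m(du)$ under $u\mapsto u/\lambda$, plus an atom of mass $e^{-\Lambda}$ at each point of $G\cup\{h\}$. By Lemma 8(c) and (7), its total mass is at most $(1+1/K)N$.

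We claim that for each $a\in G$ there is a probability measure $p_{\lambda,a}$ with
$$p_{\lambda,a}(dz)\le(1-2e^{-\Lambda})^{-1}e^{-\lambda y(a,z)}\,q_\lambda(dz), \tag{8}$$
$$-\Lambda/\lambda\le y(a,z)+\mu a\le2\Lambda/\lambda\qquad p_{\lambda,a}\text{-almost surely}. \tag{9}$$

If $a\ge h$, take the point mass at $a$. Then (9) is immediate, and (8) holds because $e^{-\lambda y(a,a)}q_\lambda(\{a\})\ge e^{\lambda\mu a-\Lambda}\ge1$.

If $a<h$, put $s=\lambda a$ and let $U$ have law $e^{-\rho(s,u)}m(du)$. For $v\ge s$, Lemma 8(b) and (c) give
$$\mathbb P(U\ge v)\le e^{-\rho(s,v)}\int e^{-\rho(v,u)}\,m(du)=e^{-\rho(s,v)}.$$
The same bound holds for $\mathbb P(U\le v)$ when $v\le s$. Since $\rho(s,\cdot)$ is monotone on each side of $s$, it follows that $\mathbb P(\rho(s,U)>\Lambda)\le2e^{-\Lambda}$.

Let $Z=\min(U/\lambda,h)$. Its law is at most $e^{-\lambda y(a,z)}q_\lambda(dz)$. On $[0,h)$ this holds by the definition of $q_\lambda$. At $h$ it holds because
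$$\mathbb P(Z=h)\le e^{-\lambda\rho(a,h)}=e^{-\lambda y(a,h)}e^{-\Lambda}.$$
Let $p_{\lambda,a}$ be the law of $Z$ conditioned on $\lambda\rho(a,Z)\le\Lambda$. Because $Z$ lies between $a$ and $U/\lambda$, this event has probability at least $1-2e^{-\Lambda}$. That proves (8). Inequality (9) holds because $y(a,z)+\mu a=\rho(a,z)+\mu(a-z)$ and $a,z\in[0,h]$.

**Step 2: a hybrid argument.** Put $J=\lceil2K^2\Lambda\rceil$ and $\lambda_j=j/(K\mu)$ for $1\le j\le J$. Fix $x\in\mathcal G$, and draw independent variables $Z_{ij}\sim p_{\lambda_j,x_i}$.

Start from $z^{(0)}=(Z_{i1})_i$ and raise the second index one coordinate at a time. That is, for $t=(j-1)K+k$ with $1\le j<J$ and $1\le k\le K$, put
$$z^{(t)}=(Z_{1,j+1},\dots,Z_{k,j+1},Z_{k+1,j},\dots,Z_{K,j}).$$
Let $\lambda^{(t)}_i$ be the parameter used by coordinate $i$ at time $t$. Define
$$Y_t=\sum_iy(x_i,z_i^{(t)}),\qquad W_t=\sum_i\lambda_i^{(t)}\,y(x_i,z_i^{(t)}).$$
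Thus $z^{(t)}$ serves $x$ exactly when $Y_t\le0$.

At the final time, (9) gives $Y_t\le-\mu|x|+2K\Lambda/\lambda_J\le0$. Let $\tau$ be the first time with $Y_\tau\le0$. We claim that
$$W_\tau\ge-3\Lambda-16. \tag{10}$$
If $\tau=0$, then $W_0=\lambda_1Y_0\ge-|x|$ by Lemma 8(d).

Otherwise write $\tau=(j-1)K+k$ as above. We have $Y_{\tau-1}>0$ and only one coordinate changes, so (9) gives $Y_\tau>-3\Lambda/\lambda_j$. By Lemma 8(d),
$$W_\tau=\lambda_jY_\tau+\frac1{K\mu}\sum_{i\le k}y(x_i,z_i^{(\tau)})\ge-3\Lambda-|x|.$$
This proves (10).

Let $Q_t=\bigotimes_iq_{\lambda_i^{(t)}}$. These measures do not depend on $x$. There are at most $KJ$ of them, and each has mass at most $eN^K$.

For fixed $t$, the coordinates of $z^{(t)}$ are independent. Also $(1-2e^{-\Lambda})^K\ge\frac12$. So (10) and (8) give
$$1\le\sum_t\mathbb P\big(Y_t\le0,\ W_t\ge-3\Lambda-16\big)\le2e^{3\Lambda+16}\sum_tQ_t\{z:z\text{ serves }x\}.$$
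Let $Q$ be $\sum_tQ_t$ normalized to a probability measure. For every $x\in\mathcal G$, a sample from $Q$ serves $x$ with probability at least
$$\gamma=\big(2e^{3\Lambda+17}KJN^K\big)^{-1}.$$

**Step 3: a codebook for the grid.** Draw $\lceil K\Lambda/\gamma\rceil$ independent samples from $Q$. By (7), the expected number of unserved points of $\mathcal G$ is at most $|G|^Ke^{-K\Lambda}\le N^K$. Fix an outcome with at most that many, and add each unserved point as a codeword, since it serves itself.

We obtain a set $\mathcal C$ that serves all of $\mathcal G$, with
$$|\mathcal C|=O_\alpha(K^{19}\log^2K)\,N^K=O_\alpha(K^{20})\,N^K.$$

**Step 4: leaving the grid.** Let $x\in\mathbb R_+^K$ satisfy $4\le|x|\le9$. Round each $\sqrt{x_i}$ to a multiple of $\sigma$, upward in the forward case and downward in the reverse case. Since $\sigma\sqrt K\le1$, the squares of the rounded values form a point $x'\in\mathcal G$.

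Let $z\in\mathcal C$ serve $x'$. By Lemma 8(a), $\sqrt{|z|}\ge1/(1+\sqrt\mu)\ge1/K$. Lemma 8(e) and Minkowski's inequality give
$$\sqrt{\rho(x,z)}\le\sqrt{\mu|z|}+2\alpha\sigma\sqrt K\le\Big(1+\frac1{6K^2}\Big)\sqrt{\mu|z|}.$$
Hence $\rho(x,z)\le(1+\frac1{2K^2})\mu|z|$. By Lemma 8(f) and (a),
$$\mathsf D(\bar x,\bar z)\le(1+1/K)\varepsilon,\qquad \big|\sqrt{|x|}-\sqrt{|z|}\big|\le\sqrt{2\mu|z|}. \tag{11}$$

**Step 5: choosing a slice.** For $r\in[2,3]$, let
$$\mathcal C_r=\big\{z\in\mathcal C\setminus\{0\}:\ |r-\sqrt{|z|}|\le\sqrt{2\mu|z|}\big\}.$$
Apply (11) to the points of $r^2\Delta$. It shows that the normalized points of $\mathcal C_r$ cover $\Delta$ with radius $(1+1/K)\varepsilon$.

Suppose $\mu\le1/8$. A codeword that lies in some $\mathcal C_r$ has $\sqrt{|z|}\le6$. It therefore lies in $\mathcal C_r$ for a set of $r$ of length at most $12\sqrt{2\mu}\le17\sqrt\mu$. If $\mu>1/8$, this bound on the length is trivial. Averaging over $r$ and using (1), we find $r$ with
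$$|\mathcal C_r|\le\min(1,17\sqrt\mu)\,|\mathcal C|\le\frac{17\sqrt\alpha}N|\mathcal C|=O_\alpha(K^{20})\,N^{K-1}.$$

Finally, run the construction with $\varepsilon/(1+1/K)$ in place of $\varepsilon$. By (1), this multiplies $N$ by at most $1+1/K$, and so multiplies $N^{K-1}$ by at most $e$. ∎

### The case $\alpha=\infty$

Put $t=1/N$, $t'=(1-1/K)t$ and $\ell=\lceil K^2N\rceil$. The set $\Delta\cap\ell^{-1}\mathbb Z^K$ has at most $(2K^2N)^{K-1}$ points. For every $x\in\Delta$ it contains a point $x'\ge(1-t/K)x$ coordinatewise: round $(\ell-K)x$ up, increase coordinates until the sum is $\ell$, and divide by $\ell$.

A uniformly random $z\in\Delta$ satisfies $z\ge(1-t')x'$ with probability $(t')^{K-1}\ge N^{-(K-1)}/e$. In that event $z\ge(1-t)x$, which means $D_\infty(x\|z)\le\phi_\infty(N)$. Sampling and adding the leftover points as in Step 3 gives a cover of size $O(K\log K)N^{K-1}$.

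This completes the proofs of Theorems 1 and 3. ∎

## 6. The limit formula and linear-time coding

**Proof of Corollary 2.** Put $R=(\log M)/(K-1)$ and $\psi(R)=\phi(e^R)$. By Theorem 1, there is $\theta=O((\log K)/K)$, independent of $M$, such that
$$\psi(R+\theta)\le\mathcal L(K,M)\le\psi(R-\theta).$$
The upper bound requires $R>\theta$. Since $\psi(R)\ge e^{-2R}/2$,
$$|(\log\psi)'(R)|\le\frac2{1-e^{-R}}\le2+\frac2R.$$
If $R\ge(\log^2K)/K$, both bounds are therefore $(1+O(1/\log K))\psi(R)$.

Otherwise $(\log K)/K\le R<(\log^2K)/K$. Then $\psi(R)$ and $\psi(R+\theta)$ are both $(1+o(1))\log K$, while $\mathcal L(K,M)\le\log K$ because $M\ge K$. ∎

**Proof of Theorem 4.** Choose $0<b'<b$ with $\phi(2^{b'})\le\phi(2^b)+\eta/2$. For a block length $k$, Proposition 7 gives a table of at most $Ck^{20}2^{b'k}$ points that covers the $k$-letter simplex with radius $\phi(2^{b'})$.

Pad $x$ with zeros and split it into $n=\lceil K/k\rceil$ blocks, of masses $w_1,\dots,w_n$. For each block, store two things:

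1. the index of the table entry closest to the conditional distribution of the block (any index if $w_j=0$);
2. the integer $\ell_j=\lceil2nw_j/\eta\rceil$, in unary.

The decoder gives block $j$ the mass $\hat w_j=\ell_j/\sum_i\ell_i$ and distributes it according to the table entry.

We have $\sum_j\ell_j\le n(1+2/\eta)$, so $\hat w_j\ge w_j/(1+\eta/2)$. By the chain rule, the loss is at most
$$\log(1+\eta/2)+\phi(2^{b'})\le\phi(2^b)+\eta.$$
Removing the padding and renormalizing can only decrease the loss.

The description has $n(b'k+O_\eta(\log k))$ bits. This is at most $bK$ if $k$ is a large enough constant and $K$ is large. Each table search maximizes a linear form over a table of fixed size, so the total work is $O_{b,\eta}(K)$. ∎

## 7. A by-product: the distillation conjecture

Conjecture 1 of [6] concerns small mutual information $I=I(A;B)$. It states that for each $K>2$, retaining some fixed fraction of $I$ requires on the order of $(\log(1/I))^{K-1}$ quantization levels in the worst case. Lemma 8(e) refutes this, once we localize to Hellinger balls as in [3].

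**Proposition 9.** *Let $I=I(A;B)>0$ and $0<\delta<1$. There is a function $f$ with at most $(C/\delta)^{K/2}\log(2+1/I)$ values such that $I(A;f(B))\ge(1-\delta)I$. Here $C$ is an absolute constant.*

*Proof.* Let $p=P_A$. For $r>0$, consider the $x\in\Delta$ with $\|\sqrt x-\sqrt p\|_2^2\le r$. Round each $\sqrt{x_i}$ up to a multiple $\sqrt{z_i}$ of $\sigma=\sqrt{\delta r/(16K)}$. Lemma 8(e), with $\alpha=1$ and $s'=u=z_i$, gives
$$D(x\|\bar z)\le\sum_id(x_i,z_i)\le4K\sigma^2=\delta r/4.$$
The grid cubes that occur lie in a Euclidean ball of radius $2\sqrt r$. Comparing volumes shows that there are at most $(128\pi e/\delta)^{K/2}$ of them.

Take the union of these codebooks over $r=I,2I,4I,\dots$, stopping at the first $r\ge2$. The last ball contains all of $\Delta$. By Lemma 8(a), the first ball containing a given $x$ has $r\le I+2D(x\|p)$. Since $\mathbb ED(P_{A|B}\|p)=I$, quantizing the posterior with this codebook loses at most $3\delta I/4$. ∎

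By [6, Theorem 1], order $\log(1/I)$ levels are already necessary for $K=2$. So this is the correct order for every fixed $K$ and $\delta$.
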